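\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\st}{\mathsf t}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Storage capacity of ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

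\begin{abstract}
We study the storage of gaussian patterns in $\R^d$, with random binary labels, by a ReLU network with $L$ hidden layers of width $K$, where $1\ll K\ll d$. For one hidden layer we show that the capacity is $(1/3+o(1))\log_2K$ labels per weight. For $L$ hidden layers we show that it lies between $(L-2/3-o(1))\log_2K$ and $(L+o(1))\log_2K$. It equals $(L+o(1))\log_2K$ if the network begins with a linear embedding into dimension $\rho K$, where $0<\rho\le1/3$. The proofs compare the capacity with the amount of information about the input that is needed to predict the output. The main step is a noise stability theorem for sums of ReLUs in which no three units are nearly parallel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $x_1,\dots,x_M$ be independent standard gaussian vectors in $\R^d$ (the \textbf{patterns}), and let $y_1,\dots,y_M$ be independent uniform signs (the \textbf{labels}). Put $\sgn t=+1$ for $t>0$ and $\sgn t=-1$ otherwise. Let $\phi(t)=t_+=\max\{t,0\}$, acting coordinatewise on vectors. A \textbf{decoder} is a function
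\[
F=\sgn\circ A_{L+1}\circ\phi\circ A_L\circ\cdots\circ\phi\circ A_1:\R^r\to\{-1,+1\},
\]
where the $A_\ell$ are arbitrary affine maps and each of the $L$ hidden layers has $K$ units. A \textbf{network} is a function $f(x)=F(Ux)$, where $U$ is an arbitrary $r\times d$ matrix and $r\le K$. For $r=K$ the embedding $U$ imposes no restriction, and we obtain the usual fully connected ReLU networks. The network \textbf{stores} the data if $f(x_a)=y_a$ for all $a\le M$.

\begin{ass}\label{a:regime}
The depth $L\ge1$ is fixed, and the other parameters vary along a sequence with
\[
K\to\infty,\qquad \frac Kd\to0,\qquad \frac rK\to\rho\in(0,1],\qquad \frac{M}{rd\log_2K}\to\alpha\in(0,\infty).
\]
\end{ass}

In this regime a network has $(1+o(1))rd$ weights, so $\alpha\log_2K$ is the number of labels per weight. The regime includes the limit $d\to\infty$ followed by $K\to\infty$. Define
\begin{equation}\label{e:alpha}
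\alpha_\star(L,\rho)=L-1+\min\Big\{1,\frac1{3\rho}\Big\}.
\end{equation}

\begin{thm}[main theorem]\label{t:main}
Under Assumption~\ref{a:regime}, the following hold with probability tending to one.
\begin{enumerate}
\item[(a)] If $\alpha<\alpha_\star(L,\rho)$, then some network stores the data.
\item[(b)] Suppose that $L=1$ or $\rho\le1/3$. If $\alpha>\alpha_\star(L,\rho)$, then every network misclassifies at least $cM$ patterns, for a constant $c>0$.
\item[(c)] For all $L$ and $\rho$, the conclusion of \textup{(b)} holds if $\alpha>L$.
\end{enumerate}
\end{thm}

\begin{rmk}
We comment on the formula and on what remains open.
\begin{enumerate}
\item For $L=\rho=1$ the capacity is $(\frac13+o(1))Kd\log_2K$. Equivalently, if $d\ll M\ll d^2\log d$, then the smallest ReLU network with one hidden layer that stores the data has
\[
(3+o(1))\frac{M}{d\log_2(M/d)}
\]
hidden units.
\item Three ReLUs can form a bump on a slab of width $1/K$, and the direction of such a slab carries $d\log_2K$ bits. This is the source of the constant $1/3$. The content of (b) for $L=1$ is that no other arrangement of the units does better. Each further layer improves the resolution by a factor $K$, and so adds $\log_2K$ labels per weight.
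\item For $L\ge2$ and $\rho>1/3$ we do not identify the threshold. The bounds (a) and (c) then differ by at most $2/3$, so they agree to leading order only for large depth. We expect \eqref{e:alpha} to be correct in this case as well.
\end{enumerate}
\end{rmk}

\subsection{Background and related work}
The storage problem goes back to Cover \cite{Cov65}, who showed that one threshold unit stores two labels per weight, and to Gardner \cite{Gar88}, who recast it as a problem in statistical mechanics.

\subsubsection{Non-rigorous results from statistical physics}
For one hidden layer of sign units, replica calculations predict a capacity of order $(\log K)^{1/2}$ per weight \cite{MZ95,XKO97}. For ReLU units they predict that the capacity per weight stays bounded as $K\to\infty$, both for treelike networks \cite{BMZ19,ZP21} and for fully connected ones \cite{NO24}. The model of \cite{NO24} has no biases, and fixes the output weights and the norms of the input weights. Theorem~\ref{t:main} therefore does not formally contradict it. It shows that the capacity is unbounded once these parameters are free.

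\subsubsection{Rigorous results on the perceptron}
Our starting point is the work of Bolthausen, Nakajima, Sun and Xu \cite{BNSX22}, who proved Gardner's formula at small densities for Ising perceptrons with a general activation. Models with one linear form are now well understood. The positive spherical perceptron was solved in \cite{ST03}, and the capacity of the Ising perceptron at zero margin was determined in \cite{DS19,Hua24,Shm26}. Free energy formulas for bounded potentials appear in \cite{OAI26}. A network is a perceptron with $r$ linear forms, whose activation $\I\{F(z)=y\}$ is itself chosen after seeing the data. We study the limit in which $r$ grows.

\subsubsection{Rigorous results on multilayer networks}
Baum \cite{Bau88} stored order $Kd$ patterns in general position with one layer of threshold units. Bubeck, Eldan, Lee and Mincer \cite{BELM20} did the same with ReLUs, using $4\lceil M/d\rceil$ units. Counting arguments give upper bounds of order $LKd\log K$ \cite{MD89,BHLM19}. The known lower bounds on the VC dimension (see \cite{BHLM19}) use specially designed patterns. For deep networks, \cite{Ver20} stores a number of separated patterns that is nearly linear in the number of weights, and \cite{VYS22} does much better when the depth grows polynomially with $M$. Upper bounds for treelike networks are given in \cite{Sto23}. To our knowledge these works leave open even the order of the capacity under Assumption~\ref{a:regime}, by a factor $\log K$.

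\subsubsection{Methods}
We use double sampling \cite{VC71}, Kane's argument on random circles \cite{Kan11}, Telgarsky's sawtooth \cite{Tel16}, and Baum's correction step \cite{Bau88}. We also use planting \cite{ACO08}, and the combination of a weak second moment bound with concentration \cite{Fri90}, as in \cite{BNSX22}. Conditioning on gaussian observations is the basic operation of stochastic localization \cite{Eld13}. Proposition~\ref{p:spread} is in the spirit of Peres's theorem on weighted majorities \cite{Per04}, but our inputs are dependent and the proof is different.

\subsection{Gaussian observations}
Given a matrix $0\preceq\Sigma\preceq I$, decompose a standard gaussian vector as
\[
z=z^0+\Sigma^{1/2}z^1,\qquad z^0\sim N(0,I-\Sigma),\quad z^1\sim N(0,I)\quad\text{independent}.
\]
We regard $z^0$ as an \textbf{observation} of $z$. Its information content, and the uncertainty that it leaves about $F$, are
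\[
\cI(\Sigma)=-\tfrac12\log\det\Sigma,\qquad \cV_F(\Sigma)=\E\Var\big(F(z)\,\big|\,z^0\big).
\]
If $\Sigma'\preceq\Sigma$, then the observation for $\Sigma'$ can be realized as a refinement of the one for $\Sigma$. In particular $\cV_F(\Sigma')\le\cV_F(\Sigma)$. We call the case $\Sigma=\delta^2I$ a \textbf{zoom by $\delta$}.

Call $\beta$ \textbf{admissible} if, for every $\eps>0$ and all large $K$, every decoder $F$ has a matrix $\Sigma$ with
\[
\cV_F(\Sigma)\le\eps,\qquad \cI(\Sigma)\le(\beta+\eps)\,r\log K.
\]
Parts (b) and (c) of Theorem~\ref{t:main} are immediate from the next three results.

\begin{ppn}[proved in Section~\ref{s:count}]\label{p:count}
If $\beta$ is admissible and $\alpha>\beta$, then with high probability every network misclassifies at least $cM$ patterns, for a constant $c>0$.
\end{ppn}

\begin{ppn}[proved in Section~\ref{s:count}]\label{p:circle}
The value $\beta=L$ is admissible.
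\end{ppn}

\begin{thm}[proved in Section~\ref{s:stab}]\label{t:stab}
If $L=1$, then the value $\beta=1/(3\rho)$ is admissible.
\end{thm}

For part (a) we first store almost all of the data, keeping some units in reserve.

\begin{thm}[proved in Sections~\ref{s:deep} and~\ref{s:plant}]\label{t:approx}
If $\alpha<\alpha_\star(L,\rho)$, then there is $\eps>0$ with the following property. Consider the networks with embedding dimension at most $(1-\eps)r$, with at most $(1-\eps)K$ units in the first hidden layer, and with at most $K-2$ units in each of the others. The least number of errors made by such a network has expectation $o(Kd)$.
\end{thm}

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{s:count} turns admissibility into an upper bound on the capacity.
\item Section~\ref{s:stab} proves the noise stability estimate for one hidden layer.
\item Section~\ref{s:deep} proves Theorem~\ref{t:approx} for $L\ge2$.
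\item Section~\ref{s:plant} proves it for $L=1$, and completes the proof of Theorem~\ref{t:main}.
\end{itemize}
The constants $c,C>0$ may change from line to line and may depend on $L,\rho,\alpha$. We write $\gamma$ for the standard gaussian measure, and $h(u)=-u\log u-(1-u)\log(1-u)$. Throughout, $K$ is taken large.

\section{Counting bound}\label{s:count}

In this section we prove Propositions~\ref{p:count} and~\ref{p:circle}.

\subsection{From gaussian measure to the sample}
Let $\cN_k(m)$ be the largest number of labelings of $m$ points in $\R^k$ that can be produced by $L$ hidden layers of width $K$, with no restriction on the first layer. By Warren's theorem, in the form given in \cite{GJ95}, any $s\ge P$ polynomials of degree at most $D$ in $P$ real variables have at most $(8eDs/P)^P$ sign patterns. Once the signs in the earlier layers are fixed, the inputs to a given layer are at most $Km$ polynomials of degree at most $L+1$ in the parameters. Applying the theorem to each layer in turn gives, for $m\ge Cd$,
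\begin{equation}\label{e:growth}
\log\cN_d(m)\le CKd\log(m/d),\qquad \log\cN_r(m)\le CK^2\log m.
\end{equation}
Since $K=o(d)$ implies $K/\log K=o(d/\log d)$, we have $\log\cN_r(M)=o(M)$.

\begin{lem}\label{l:double}
For each $\eps>0$ there is $\eps'>0$ such that, with high probability, any two networks with $\gamma(f\ne g)\le\eps'$ differ on fewer than $\eps M$ patterns.
\end{lem}

\begin{proof}
Let $R$ be a large integer, put $\eps'=1/(2R)$, and draw $RM$ further patterns. Suppose that some pair violates the claim. By Markov's inequality, with conditional probability at least $1/2$ this pair differs on at most $M$ of the new patterns. It then differs on at most $2M$ patterns in all, of which at least $\eps M$ are among the first $M$.

Under a random permutation of all the patterns, a fixed set of size at most $2M$ has this last property with probability at most $4^MR^{-\eps M}$. The number of possible sets is at most $\cN_d((R+1)M)^2$. By \eqref{e:growth} this is at most $e^{CM}$ for large $K$, with $C$ independent of $R$. Taking $R$ large proves the claim.
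\end{proof}

\subsection{Covering by subspaces}

\begin{lem}\label{l:cover}
Let $\beta$ be admissible and let $\eps>0$. There is a deterministic family $\mathcal E$ of subspaces of $\R^d$, each of dimension at most $r$, such that
\[
\log|\mathcal E|\le(\beta+\eps)rd\log K+o(M)
\]
and the following holds. For every network $f$ there are $E\in\mathcal E$ and a network $g$, depending only on the projection $P_Ex$, with $\gamma(f\ne g)\le\eps$.
\end{lem}

\begin{proof}
Write $f(x)=F(Ux)$. After changing $A_1$ we may assume that $U$ has orthonormal rows, and that the matrix $\Sigma$ provided for $F$ is diagonal. Round its diagonal entries down to powers of $1/4$. This does not increase $\cV_F$, and it increases $\cI$ by at most $r\log2$. At most $(CK\log K)^r=e^{o(M)}$ matrices $\Sigma$ arise in this way.

Let $\mathcal B$ be the unit ball of $r\times d$ matrices in the operator norm. For each $\Sigma$ choose a maximal subset of $\mathcal B$ whose distinct elements satisfy $\|\Sigma^{-1/2}(V-V')\|_{\rm op}>1$. The sets $V+\frac12\Sigma^{1/2}\mathcal B$ are disjoint and lie in $\frac32\mathcal B$. Comparing volumes, the subset has at most $3^{rd}e^{d\cI(\Sigma)}$ elements. Let $\mathcal E$ consist of the row spaces of all the chosen matrices.

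By maximality, one of them satisfies $(U-V)(U-V)^\st\preceq\Sigma$. Let $E$ be its row space. The conditional covariance of $Ux$ given $P_Ex$ is
\[
UP_{E^\perp}U^\st=(U-V)P_{E^\perp}(U-V)^\st\preceq\Sigma.
\]
Hence, for an independent copy $x'$ of $x$, we have $\P(f(x)\ne f(P_Ex+P_{E^\perp}x'))\le\cV_F(\Sigma)/2\le\eps$. Fix a value of $x'$ for which this bound holds. The function $g(x)=f(P_Ex+P_{E^\perp}x')$ is a network, since $x'$ only affects the biases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
Choose $\eps<1/4$ so that $\beta+\eps<\alpha(1-h(2\eps)/\log2)$. Apply Lemma~\ref{l:cover} with $\min\{\eps,\eps'\}$ in place of $\eps$, where $\eps'$ comes from Lemma~\ref{l:double}. On the event of Lemma~\ref{l:double}, a network with at most $\eps M$ errors yields a network $g$ with at most $2\eps M$ errors that depends only on $P_Ex$ for some $E\in\mathcal E$. Given the patterns, such a $g$ exists with probability at most
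\[
|\mathcal E|\,\cN_r(M)\,e^{-M(\log2-h(2\eps))}.
\]
This tends to zero, because $M\log2=(\alpha+o(1))rd\log K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:circle}]
Let $z(s)=z\cos s+z'\sin s$ for $0\le s<2\pi$, where $z,z'$ are independent standard gaussian vectors. A function $a\cos s+b\sin s+c$ either vanishes identically or has at most two zeros. By induction on the layers, the circle splits into at most $(2K+1)^L$ arcs on each of which every unit has this form. Thus $F(z(s))$ has at most $3(2K+1)^L$ discontinuities.

The process $z(s)$ is stationary, so $\P(F(z(0))\ne F(z(t)))\le3(2K+1)^Lt/(2\pi)$. If $\cos t=1-\delta^2$, then $z(0)$ and $z(t)$ are distributed as two conditionally independent samples under a zoom by $\delta$. Therefore $\cV_F(\delta^2I)\le C\delta K^L$. Take $\delta=\eps/(CK^L)$, which gives $\cI(\delta^2I)=(L+o(1))r\log K$.
\end{proof}

\section{Noise stability for one hidden layer}\label{s:stab}

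In this section we prove Theorem~\ref{t:stab}.

\begin{dfn}
Fix $\eta\in(0,1)$. Consider a sum
\[
S(z)=\ell(z)+\sum_ka_k(h_k(z))_+,\qquad h_k(z)=w_k\cdot z+m_k,
\]
with at most $K$ terms, where $\ell$ is affine and the $w_k$ are unit vectors. We call it \textbf{spread} if $\sum_k(w_k\cdot v)^2\le3-\eta$ for every unit vector $v$.
\end{dfn}

\begin{ppn}\label{p:spread}
For all $\eta,\eps>0$ there is $A<\infty$ such that, for large $K$, every spread sum satisfies $\cV_{\sgn S}((\log K)^{-2A}I)\le\eps$.
\end{ppn}

The section has four parts.
\begin{itemize}
\item In \S\ref{ss:choice} we choose an observation that makes any decoder spread, and deduce Theorem~\ref{t:stab}.
\item In \S\ref{ss:cluster} we show that the units of a spread sum can only cancel in pairs.
\item In \S\ref{ss:atom} we estimate the contribution of one unit or one pair.
\item In \S\ref{ss:step} we prove Proposition~\ref{p:spread}.
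\end{itemize}
Here $\|\cdot\|$ is the norm of $L^2(\gamma)$, and $\Pi_j$ is the projection onto Hermite degree $j$. We use three standard facts (see \cite{Jan97} for the first two).
\begin{itemize}
\item The normalized Hermite polynomials satisfy $\E H_j(w\cdot z)H_j(w'\cdot z)=(w\cdot w')^j$ for unit vectors $w,w'$.
\item A polynomial $P$ of degree at most $j$ satisfies $\|P\|_{L^4}\le3^{j/2}\|P\|$.
\item A gaussian variable $\xi$ of any mean satisfies $\P(|\xi|\le t)\le Ct/(\E\xi^2)^{1/2}$.
\end{itemize}

\subsection{Choice of the observation}\label{ss:choice}

\begin{proof}[Proof of Theorem~\ref{t:stab}, given Proposition~\ref{p:spread}]
Write $F=\sgn(a_0+\sum_ka_k(h_k)_+)$ with $|w_k|=1$, and put $\eps_0=(K\log K)^{-2}$. Let $\Sigma$ minimize
\[
\Phi(\Sigma)=-\log\det\Sigma+\frac1{3-2\eta}\sum_k\log\big(w_k^\st\Sigma w_k+\eps_0\big)
\]
over $0\prec\Sigma\preceq I$. A minimizer exists because the sum is bounded. From $\Phi(\Sigma)\le\Phi(I)$ we get
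\begin{equation}\label{e:info}
\cI(\Sigma)\le\frac{K\log(1+1/\eps_0)}{2(3-2\eta)}=\frac{(1+o(1))K\log K}{3-2\eta}.
\end{equation}

Let $\sigma_k=|\Sigma^{1/2}w_k|$. For a unit vector $v$, the derivative of $\Phi(\Sigma^{1/2}(I-tvv^\st)\Sigma^{1/2})$ at $t=0^+$ is nonnegative. This means that
\[
\sum_k\frac{(v\cdot\Sigma^{1/2}w_k)^2}{\sigma_k^2+\eps_0}\le3-2\eta.
\]
Call $k$ \emph{live} if $\sigma_k^2\ge3\eps_0/\eta$. The unit vectors $\bar w_k=\Sigma^{1/2}w_k/\sigma_k$ then satisfy
\[
\sum_{k\text{ live}}(\bar w_k\cdot v)^2\le(3-2\eta)(1+\eta/3)\le3-\eta.
\]

If $k$ is not live, then $h_k(z)$ and $h_k(z^0)$ have different signs with probability at most $C\sigma_k$. Replace all these units by $h_k(z)\I\{h_k(z^0)>0\}$. This changes $F$ with probability at most $CK(\eps_0/\eta)^{1/2}=o(1)$. Given $z^0$, the modified sum is a spread function of $z^1$, with directions $\bar w_k$. Applying Proposition~\ref{p:spread} conditionally on $z^0$ gives
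\[
\cV_F\big((\log K)^{-2A}\Sigma\big)\le2\eps+o(1).
\]
The extra factor adds only $Ar\log\log K$ to \eqref{e:info}. Since $\eta$ and $\eps$ are arbitrary, the theorem follows.
\end{proof}

\subsection{Clusters}\label{ss:cluster}
Fix a spread sum. Call $k\ne l$ \emph{neighbors} if $|w_k\cdot w_l|>1-\eta/4$. No unit has two neighbors, because $1+2(1-\eta/4)^2>3-\eta$. So the units split into \textbf{clusters}, which are pairs of neighbors or singletons. Using $t_+=t+(-t)_+$, we may assume that neighbors have positive inner product.

\begin{lem}\label{l:frame}
There is $j_0=j_0(\eta)\ge2$ with the following property. For each cluster $\mathcal C$ let $G_{\mathcal C}=\sum_{k\in\mathcal C}\psi_k(w_k\cdot z)$, with arbitrary $\psi_k\in L^2$. Then for all $j\ge j_0$,
\[
\frac12\sum_{\mathcal C}\|\Pi_jG_{\mathcal C}\|^2\le\Big\|\Pi_j\sum_{\mathcal C}G_{\mathcal C}\Big\|^2\le2\sum_{\mathcal C}\|\Pi_jG_{\mathcal C}\|^2.
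\]
\end{lem}

\begin{proof}
For $\mathcal C=\{k,l\}$ we identify $\Pi_jG_{\mathcal C}$ isometrically with a tensor
\[
t_{\mathcal C}=\tfrac p2(w_k^{\otimes j}+w_l^{\otimes j})+\tfrac q2(w_k^{\otimes j}-w_l^{\otimes j}).
\]
A singleton is the case $w_k=w_l$. With $\theta=|w_k-w_l|$ we have $|t_{\mathcal C}|^2\ge p^2/2+\theta^2q^2/4$, and hence $(|p|+\theta|q|/2)^2\le3|t_{\mathcal C}|^2$.

For distinct clusters let $\chi_{\mathcal C\mathcal C'}$ be the largest value of $|w_k\cdot w_{k'}|$ with $k\in\mathcal C$ and $k'\in\mathcal C'$. Write each difference $w_k^{\otimes j}-w_l^{\otimes j}$ as the integral of a derivative along the segment from $w_l$ to $w_k$. Inner products between points of the two segments are at most $\chi_{\mathcal C\mathcal C'}$ in absolute value, so
\[
|\langle t_{\mathcal C},t_{\mathcal C'}\rangle|\le j^2\chi_{\mathcal C\mathcal C'}^{\,j-2}\Big(|p|+\frac{\theta|q|}2\Big)\Big(|p'|+\frac{\theta'|q'|}2\Big)\le3j^2\chi_{\mathcal C\mathcal C'}^{\,j-2}|t_{\mathcal C}||t_{\mathcal C'}|.
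\]
We have $\chi_{\mathcal C\mathcal C'}\le1-\eta/4$ and $\sum_{\mathcal C'}\chi_{\mathcal C\mathcal C'}^2\le6$. So the off-diagonal terms total at most $18j^2(1-\eta/4)^{j-4}\sum_{\mathcal C}|t_{\mathcal C}|^2$, and this coefficient is at most $1/2$ for large $j$.
\end{proof}

\begin{lem}\label{l:decor}
Let $\varphi_k$ and $\psi_k$ be $[0,1]$-valued functions of $w_k\cdot z$. Then $\Var(\sum_k\varphi_k)\le3\sum_k\E\varphi_k$. If $\sum_k\E(\varphi_k+\psi_k)$ stays bounded and $\max_k\E\varphi_k\to0$, then the sum of $\Cov(\varphi_k,\psi_l)$ over all $k,l$ in different clusters tends to zero, uniformly over spread sums.
\end{lem}

\begin{proof}
Let $\hat\varphi(j)$ and $\hat\psi(j)$ be the vectors of Hermite coefficients of degree $j$. For $j\ge1$ the matrix $((w_k\cdot w_l)^j)_{k,l}$ has norm at most $3$. This is the spread condition for $j=1$, and it follows from the row sums for $j\ge2$. The variance bound follows.

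Now set the entries within clusters to zero. By the same reasoning the norm becomes at most $C(1-\eta/4)^j$. The sum of covariances is therefore at most $C\sum_{j\ge1}(1-\eta/4)^j|\hat\varphi(j)||\hat\psi(j)|$ in absolute value. Both vectors have bounded norm. By H\"older's inequality, $|\hat\varphi(j)|^2\le3^j\sum_k(\E\varphi_k)^{3/2}\to0$ for each fixed $j$. We conclude by dominated convergence.
\end{proof}

\subsection{Atoms}\label{ss:atom}
Put $\delta=(\log K)^{-2}$ and $T=2(\log K)^{1/2}$. In this subsection we assume that $|m_k|\le T$ for all $k$. We also merge identical forms $h_k$ and delete zero terms.

For neighbors $k,l$ let $\chi=w_k\cdot w_l$ and $\xi_{kl}=h_l/\chi-h_k$. The gradient of this affine function is orthogonal to $w_k$, so $\xi_{kl}$ is independent of $h_k$. Order the pair so that $|a_k|\ge|a_l|$, and call it \emph{tight} if $\|\xi_{kl}\|\le\delta^{1/2}$. We have $\xi_{kl}+\chi\xi_{lk}=(1/\chi-\chi)h_l$ and $1/\chi-\chi\le\|\xi_{lk}\|^2$. It follows that a pair which is not tight satisfies
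\begin{equation}\label{e:loose}
\min\{\|\xi_{kl}\|,\|\xi_{lk}\|\}\ge\delta^{1/2}/2.
\end{equation}

An \textbf{atom} is a tight pair, or a single unit not belonging to a tight pair. Atom $i$ contributes to $S$ a term
\[
a_i(h_i)_++a_i'(h_i+\xi_i)_+,\qquad |a_i'|\le|a_i|,\quad\|\xi_i\|\le\delta^{1/2},
\]
where $a_i'=0$ and $\xi_i=0$ for a single unit.

Now zoom by $\delta$, so that $z=z^0+\delta z^1$. Let $G_i(z^1)$ be this term minus the affine function that agrees with it near $z^1=0$. Let $s_i$ be the norm of $z^1\mapsto\xi_i(z^0+\delta z^1)$. Define
\begin{align*}
b_i&=\delta|a_i+a_i'|+|a_i'|\min\{\delta,s_i\},&\mu_i&=h_i(z^0)/\delta,\\
\bar b_i&=\delta|a_i+a_i'|+|a_i'|\min\{\delta,\|\xi_i\|\},&\Delta_i&=\min\{|h_i(z^0)|,|h_i(z^0)+\xi_i(z^0)|\}/\delta.
\end{align*}
Thus $b_i$ is the local height of the atom, and $\Delta_i$ is its distance from the observed point. The numbers $\bar b_i>0$ and $\pi_i=\P(|\mu_i|\le1)\le C\delta$ are deterministic.

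\begin{lem}\label{l:atom}
There are absolute constants $C$, $c_J>0$ and $\tau_J\to0$ such that the following hold for all $J\ge2$. In \textup{(a)--(c)} the point $z^0$ is fixed.
\begin{enumerate}
\item[(a)] $\gamma(G_i\ne0)\le2e^{-\Delta_i^2/3}$.
\item[(b)] $\|\Pi_{\ge J}G_i\|^2\le\tau_Jb_i^2e^{-\Delta_i^2/6}$.
\item[(c)] If $|\mu_i|\le1$, then $\|\Pi_{\ge J}G_i\|^2\ge c_Jb_i^2$.
\item[(d)] $\E[(1+b_i^2/\bar b_i^2)e^{-\Delta_i^2/8}]\le C\pi_i$.
\item[(e)] $\P(|\mu_i|\le1,\ b_i\ge\bar b_i/10)\ge\pi_i/2$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $i$. Let $t=w\cdot z^1+\mu$, where $w$ is the gradient of the form $h_i$, and let $\zeta=\xi(z^0+\delta z^1)/\delta$. Then $\zeta$ is independent of $t$, and $|\nabla\zeta|^2\le\delta$. Modulo affine functions,
\begin{equation}\label{e:two}
G/\delta=at_++a'(t+\zeta)_+=(a+a')t_++a'\int_0^1\zeta\,\I\{t+u\zeta>0\}\,du.
\end{equation}
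Also $b/\delta=|a+a'|+|a'|\min\{1,\|\zeta\|\}$. Part (a) is the gaussian tail bound.

For (b), use the first expression in \eqref{e:two} if $\|\zeta\|\ge1$, and the second otherwise. In either case $G/b$ is, modulo affine functions, a mixture with total mass at most $2$ of functions $A\I_H$ of the following kind. The set $H$ is a half-space at some distance $\varrho\ge(\Delta-1)_+/(1+\delta)^{1/2}$ from the origin, and $A$ is affine with $\|A\|\le2(1+\varrho)$. By Cauchy--Schwarz, $\|A\I_H\|^2\le C(1+\varrho)^2e^{-\varrho^2/4}$. So the functions $e^{\varrho^2/10}A\I_H$ form, up to rotation, a relatively compact subset of $L^2(\R^2,\gamma)$. Their Hermite tails therefore tend to zero uniformly. Since $e^{-\varrho^2/5}\le Ce^{-\Delta^2/6}$, this gives (b).

For (c), it suffices to show that every sequence of functions $G/b$ with $|\mu|\le1$ has a subsequence converging, modulo rotations and affine functions, to a limit that is not a polynomial. Note that $\delta|a|/b\ge1/3$. There are three cases.
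\begin{itemize}
\item If $\|\zeta\|\to\infty$, the second ReLU in \eqref{e:two} becomes affine, and the limit is a nonzero multiple of $t_+$.
\item If $\|\zeta\|$ has a positive finite limit, we obtain a nontrivial combination of two ReLUs whose kinks lie on different hyperplanes.
\item If $\|\zeta\|\to0$, the second expression in \eqref{e:two} gives a limit $(pt+q\zeta')\I\{t>0\}$. Here $|p|+|q|=1$, and $\zeta'$ is affine, of norm one, and independent of $t$.
\end{itemize}
None of these limits is a polynomial.

For (d), the bound $|m_k|\le T$ implies that the density of $h_i(z^0)$ at a point $u$ is at most $C(\pi/\delta)e^{2T|u|}$. Since $T\delta\le1$, and $h_i(z^0)$ is independent of $\xi(z^0)$, we get
\[
\E\big[e^{-\Delta^2/8}\,\big|\,\xi(z^0)\big]\le C\pi e^{2T|\xi(z^0)|}.
\]
For a pair we have $b^2/\bar b^2\le1+\xi(z^0)^2/\|\xi\|^2$, and for a single unit $b=\bar b$. Integrating and using $T\|\xi\|\le1$ gives (d).

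For (e), the gaussian variable $\xi(z^0)$ has second moment at least $\|\xi\|^2/2$. So $s\ge|\xi(z^0)|\ge\|\xi\|/10$ with probability at least $1/2$, independently of $\mu$.
\end{proof}

\subsection{One step of the zoom}\label{ss:step}

\begin{lem}\label{l:step}
For all $\eta,\eps>0$ there are $c,\delta_1\in(0,1)$ such that the following holds for large $K$. Let $S$ be spread, and zoom by $\delta_1(\log K)^{-2}$. Then the conditional variance of $\sgn S$ is at most $\eps$ with probability at least $c$.
\end{lem}

\begin{proof}
We zoom first by $\delta=(\log K)^{-2}$ and then by $\delta_1$. We will choose a large constant $R$, then $\delta_1$, and then a small constant $\varsigma$. Constants denoted $C$ or $c_0$ depend only on $\eta$.

Replace each unit with $|m_k|>T$ by the affine function that it equals near the origin. This changes $S$ with probability at most $1/K$, which is negligible below. We may thus use the notation of \S\ref{ss:atom}. Suppose for now that $\sum_i\pi_i>\varsigma$. Then we can choose $\lambda>0$ so that
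\[
\sum_i\pi_i\nu_i=\varsigma,\qquad\text{where }\nu_i=\min\{1,\bar b_i^2/\lambda^2\}.
\]
Call atom $i$ \emph{large} if $\bar b_i\ge\lambda$, and \emph{small} otherwise.

\smallskip\emph{Step 1: a favorable first observation.}
Call atom $i$ \emph{good} if $|\mu_i|\le1$, if $b_i\ge\bar b_i/10$, and if $\Delta_j>R$ for every other atom $j$ that is large or lies in the same cluster as $i$. Put
\[
X=\sum_{i\text{ good}}\nu_i,\qquad Y=\sum_{i\text{ small}}\frac{b_i^2}{\lambda^2}e^{-\Delta_i^2/8}+\sum_{i\text{ large}}e^{-\Delta_i^2/8}.
\]
Lemma~\ref{l:atom}(d) gives $\E Y\le C_1\varsigma$ for an absolute constant $C_1$. The first part of Lemma~\ref{l:decor}, applied to $\varphi_i=\nu_i\I\{|\mu_i|\le1\}$, gives $\E X^2\le\varsigma^2+3\varsigma\le4\varsigma$.

We claim that $\E X\ge\varsigma/3$. By Lemma~\ref{l:atom}(e), the first two conditions alone would give expectation at least $\varsigma/2$. We bound the loss from the third condition in two parts.
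\begin{itemize}
\item Let $j\ne i$ lie in the same cluster, so that the two units form a pair that is not tight. If $|\mu_i|\le1$ and $\Delta_j\le R$, then $|\xi_{ij}(z^0)|\le(2R+1)\delta$. By \eqref{e:loose} and independence, this event has probability at most $CR\delta^{1/2}\pi_i$. The total loss is $o(1)$.
\item For each unit $l$ of a large atom $j$, let $\psi_l$ indicate that its form ($h_j$ or $h_j+\xi_j$) has absolute value at most $R\delta$ at $z^0$. Lemma~\ref{l:atom}(d) gives $\sum_l\E\psi_l\le Ce^{R^2/8}\varsigma$. By Lemma~\ref{l:decor}, the sum of $\E\varphi_i\psi_l$ over different clusters is at most $Ce^{R^2/8}\varsigma^2+o(1)$.
\end{itemize}
The claim follows once $\varsigma$ is small in terms of $R$.

Let $\Omega=\{Y/(6C_1)<X\le48\}$. Then $\E[X;\Omega]\ge\varsigma/3-\varsigma/6-\varsigma/12=\varsigma/12$. Since $X\le48$ on $\Omega$, we obtain $\P(\Omega)\ge\varsigma/576$.

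\smallskip\emph{Step 2: Hermite tails.}
Fix $z^0\in\Omega$. Let $\tilde S(z^1)$ be $S(z^0+\delta z^1)$ minus the terms $G_i$ for which $i$ is large and $\Delta_i>R$. By Lemma~\ref{l:atom}(a),
\begin{equation}\label{e:drop}
\gamma\big(\tilde S\ne S(z^0+\delta\,\cdot)\big)\le2e^{-R^2/5}Y\le Ce^{-R^2/5}.
\end{equation}

Put $\Lambda^2=\sum_{i\text{ good}}b_i^2$, so that $\Lambda^2\ge\lambda^2X/100>0$. At least one atom is good. By the definition of goodness, any large atom with $\Delta_i\le R$ must be that atom. Hence the atoms retained in $\tilde S$ satisfy
\[
\sum_ib_i^2e^{-\Delta_i^2/8}\le\lambda^2Y+\Lambda^2\le C\Lambda^2.
\]
Lemmas~\ref{l:frame} and~\ref{l:atom}(b) now give $\|\Pi_{\ge J}\tilde S\|^2\le C\tau_J\Lambda^2$ for all $J\ge j_0$.

For a lower bound we keep only the clusters containing a good atom. The other atom $j$ of such a cluster, if there is one, has $\Delta_j>R$. Using $\|u+v\|^2\ge\frac12\|u\|^2-\|v\|^2$ together with Lemmas~\ref{l:frame} and~\ref{l:atom}(b,c), we find
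\[
\|\tilde S\|^2\ge\|\Pi_{\ge j_0}\tilde S\|^2\ge\Big(\frac{c_{j_0}}4-Ce^{-R^2/24}\Big)\Lambda^2.
\]
For large $R$ we conclude that
\begin{equation}\label{e:tail}
\|\Pi_{\ge J}\tilde S\|^2\le C\tau_J\|\tilde S\|^2\qquad\text{for all }J\ge j_0.
\end{equation}
The constant here does not depend on $R$ or $\varsigma$.

\smallskip\emph{Step 3: the second observation.}
Normalize so that $\|\tilde S\|=1$, and choose $J_0$ with $\|\Pi_{\ge J_0}\tilde S\|\le1/4$. The event $B=\{|\tilde S|\ge1/2\}$ satisfies
\[
\frac{\sqrt3}2\le\|\tilde S\I_B\|\le3^{J_0/2}\gamma(B)^{1/4}+\frac14.
\]
So $\gamma(B)\ge c_0>0$.

Zoom by $\delta_1$, and let $\bar S$ be the conditional mean of $\tilde S$. By \eqref{e:tail}, for any $J\ge j_0$,
\[
\|\tilde S-\bar S\|^2=\sum_j\big(1-(1-\delta_1^2)^j\big)\|\Pi_j\tilde S\|^2\le J\delta_1^2+C\tau_J=:\eps_1.
\]
Thus $|\bar S|\ge1/4$ with probability at least $c_0-16\eps_1$. By \eqref{e:drop},
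\[
\P\big(|\bar S|\ge1/4,\ \sgn S\ne\sgn\bar S\big)\le16\eps_1+Ce^{-R^2/5}.
\]
Choose $R$, $J$ and $\delta_1$ so that the right side is at most $\min\{\eps,1\}c_0/16$. By Markov's inequality, with probability at least $c_0/2$ the second observation leaves conditional probability at most $\eps/4$ that $\sgn S\ne\sgn\bar S$. The conditional variance is then at most $\eps$. Together with the bound on $\P(\Omega)$, this proves the lemma when $\sum_i\pi_i>\varsigma$.

If instead $\sum_i\pi_i\le\varsigma$, remove all the $G_i$, so that $\tilde S$ is affine. By Lemma~\ref{l:atom}(a,d), with probability at least $1/2$ over $z^0$ the left side of \eqref{e:drop} is at most $C\varsigma$. If $\tilde S=0$ the conclusion is immediate for small $\varsigma$. Otherwise \eqref{e:tail} holds trivially and Step 3 applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spread}]
After any zoom, a spread sum is again a spread sum with the same directions. So Lemma~\ref{l:step} can be applied repeatedly. The conditional variances of $\sgn S$ form a supermartingale bounded by one. At each step they fall to $\eps$ or below with conditional probability at least $c$. By optional stopping, their mean after $t$ steps is at most $\eps+(1-c)^t$. Take $t$ to be a large constant and $A=3t$.
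\end{proof}

\section{Second moment for deep networks}\label{s:deep}

In this section we prove Theorem~\ref{t:approx} for $L\ge2$. In \S\ref{ss:decoder} we build a decoder that cannot be predicted from any observation carrying too little information. In \S\ref{ss:second} we keep this decoder fixed and apply the second moment method to the embedding.

\subsection{An unpredictable decoder}\label{ss:decoder}
Fix a small $\eps>0$, and set
\[
n=\big\lfloor(1-\eps)\min\{r,K/3\}\big\rfloor,\qquad r'=\min\{\lfloor(1-\eps)r\rfloor,3n\},\qquad\theta=\frac{(\log K)^4}n.
\]
Split the coordinates of $z\in\R^{r'}$ into $n$ blocks, each of size one, two or three. In a given block, write the first coordinate as $\theta s$ and the others as $u$ and $v$. Put $u=1$ or $v=0$ if the corresponding coordinate is absent. With three first-layer units per block we can compute
\[
g(z)=\sum_{\text{blocks}}G,\qquad G=(s+u)_+-2(s+\theta^{1/2}v)_++(s-u)_+.
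\]
The function $G+2\theta^{1/2}v\I\{s>0\}$ vanishes unless $|s|\le|u|+|v|$, and it is bounded by $C(|u|+|v|)$. Hence $|\E G|+\E G^2\le C\theta$, and so $\E g^2\le C(\log K)^8$.

Let $D$ be the diagonal matrix with entry $\theta$ at the first coordinate of each block and entry $1$ elsewhere. Put $\mathcal G=D\nabla g$. The blocks of $\mathcal G$ are the gradients of $G$ in the variables $(s,u,v)$, and they are independent and bounded. A block takes each of the values $(0,0,0)$ and $(0,0,-2\theta^{1/2})$ with probability $1/2-O(\theta)$. It takes each of the values $(1,\pm1,0)$ with probability at least $c\theta$. For smaller blocks the absent coordinates are omitted. It follows that
\begin{equation}\label{e:cov}
c\theta I\preceq\Cov(\mathcal G)\preceq C\theta I.
\end{equation}

The map $t\mapsto\dist((K-2)t,2\mathbb Z)$ on $[0,1]$ is a sum of $K-2$ ReLUs. Put $B=(\log K)^6$, and use layers $2,\dots,L$ to apply this map $L-1$ times to $(g+B)/(2B)$. Then subtract $1/2$ and take the sign. The resulting decoder satisfies
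\[
F(z)=\psi\big(\omega(g(z)+B)\big)\quad\text{whenever }|g(z)|\le B,\qquad\text{where }\omega=\frac{(K-2)^{L-1}}{2B}.
\]
Here $\psi(t)=\sgn(\dist(t,2\mathbb Z)-1/2)$ is periodic with mean zero. The exceptional event $|g|>B$ has probability at most $C(\log K)^{-4}$. Define
\[
H_\star=r'\log\omega+n\log(1/\theta)=(1-\eps+o(1))\,\alpha_\star(L,\rho)\,r\log K.
\]

\begin{ppn}\label{p:unpred}
If $0\prec\Sigma\preceq I$ and $\cI(\Sigma)\le H_\star-\eps K\log K$, then $\E\big|\E[F(z)\,|\,z^0]\big|\le(\log K)^{-3}$.
\end{ppn}

\begin{proof}
The matrix $\omega^2D^{-1}\Sigma D^{-1}$ has determinant at least $K^{2\eps K}$ and norm at most $K^{2L}$. So at least $\eps K/(2L)$ of its eigenvalues exceed $K^\eps$. Hence there is an orthogonal projection $P$, of rank at least $\eps K/(2L)-1$, with
\[
P\,\E\mathcal G=0,\qquad\Sigma\succeq K^\eps\omega^{-2}DPD.
\]
Refining the observation can only increase the quantity to be bounded. We may therefore assume that $z=z^0+K^{\eps/2}\omega^{-1}DPz^1$.

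By \eqref{e:cov}, $\E|P\mathcal G(z)|^2\ge c_\eps(\log K)^4$. This is a quadratic form in the centered blocks of $\mathcal G$, which are independent and bounded. Its diagonal terms contribute at most $Cn\theta$ to the variance, and its off-diagonal terms contribute at most $C\theta^2\operatorname{tr}P$. By Chebyshev's inequality, $\P(|P\mathcal G(z)|<1)\le C_\eps(\log K)^{-4}$.

The argument of each first-layer unit has standard deviation at least $1/\theta$. Between $z^0$ and $z$ it changes by a gaussian variable of standard deviation at most $CK^{\eps/2}/\omega$. So the probability that any of these arguments changes sign is at most $Cn\theta K^{\eps/2}/\omega\le K^{-1/3}$. If none does, then $\mathcal G(z^0)=\mathcal G(z)$ and
\[
\omega g(z)=\omega g(z^0)+K^{\eps/2}\langle P\mathcal G(z^0),z^1\rangle.
\]
Given $z^0$, the right side is gaussian, with standard deviation at least $K^{\eps/2}$ when $|P\mathcal G(z^0)|\ge1$. The mean of $\psi$ under a gaussian law of standard deviation $\sigma$ is at most $C/\sigma$ in absolute value. Adding up the errors gives the bound $C_\eps(\log K)^{-4}$.
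\end{proof}

\subsection{Second moment}\label{ss:second}

\begin{proof}[Proof of Theorem~\ref{t:approx} for $L\ge2$]
Put $H=H_\star-\eps K\log K$, and take $\eps$ so small that $M\log2\le(1-\eps)dH$. Let $U,U'$ be independent uniformly random $r'\times d$ matrices with orthonormal rows. Define
\[
Z=\E_U\prod_{a\le M}\big(1+y_aF(Ux_a)\big).
\]
Then $\E Z=1$ and $\E Z^2=\E(1+q)^M$, where $q=\E_xF(Ux)F(U'x)$. Given $Ux$, the vector $U'x$ has conditional covariance $\Sigma=U'(I-U^\st U)U'^\st$. By Proposition~\ref{p:unpred}, $|q|\le(\log K)^{-3}$ whenever $\cI(\Sigma)\le H$.

The determinant of $\Sigma$ is the product, over $i\le r'$, of the squared distance from row $i$ of $U'$ to the span of the rows of $U$ and the earlier rows of $U'$. These factors are independent, with laws ${\rm Beta}((d-r'-i+1)/2,\,r'/2)$. For each factor the moment of order $-(d-2r')/2$ equals
\[
\frac{{\rm B}((r'-i+1)/2,\,r'/2)}{{\rm B}((d-r'-i+1)/2,\,r'/2)}\le e^{Cd}.
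\]
Markov's inequality gives $\P(\cI(\Sigma)>H)\le e^{Cr'd-(d-2r')H}\le2^{-M}$. Therefore
\[
\E Z^2\le e^{M/(\log K)^3}+1.
\]

Let $\cL$ be the least number of errors made by $F(U\,\cdot)$ as $U$ varies. By Cauchy--Schwarz, $\P(\cL=0)\ge\P(Z>0)\ge1/\E Z^2$. Changing one labeled pattern changes $\cL$ by at most one, so McDiarmid's inequality gives $\P(\cL=0)\le\exp(-2(\E\cL)^2/M)$. Comparing the two bounds yields $\E\cL\le M(\log K)^{-3/2}=o(Kd)$.
\end{proof}

\section{Planting for one hidden layer}\label{s:plant}

In this section we prove Theorem~\ref{t:approx} for $L=1$, and then finish the proof of Theorem~\ref{t:main}. The function
\begin{equation}\label{e:hat}
(t+\theta)_+-2t_++(t-\theta)_+=(\theta-|t|)_+
\end{equation}
is positive exactly when $|t|<\theta$. So with $3n$ units and embedding dimension $n$, we can output $+1$ on any union of $n$ slabs and $-1$ elsewhere. Such a decoder is partly predictable from a fraction of its slabs, so the argument of Section~\ref{s:deep} does not apply. Instead we plant the slabs one at a time, with widths chosen so that each carries the same information.

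\subsection{The planted laws}
Let $\bar n=\lfloor(1-\eps)\min\{r,K/3\}\rfloor$, with $\eps>0$ so small that
\begin{equation}\label{e:rate}
M\log2\le(1-3\eps)\,\bar nd\log K.
\end{equation}
Let $n=\bar n-\lceil\bar n/(\log K)^2\rceil$. On $[1/2,1]$ the function $\Psi(u)=h(u)/(2u)$ decreases from $\log2$ to $0$, and $\Psi'(u)=\log(1-u)/(2u^2)$. For $0\le k\le n$ define $u_k$ by $\Psi(u_k)=(1-k/\bar n)\log2$. For $k\ge1$ put $p_k=1-u_{k-1}/u_k$. Since $|\Psi'|\ge(\log2)/2$, and $\Psi(1-t)\sim\frac t2\log\frac1t$ as $t\to0$, we have
\[
u_0=\frac12,\qquad p_k\le\frac4{\bar n},\qquad(\log K)^{-3}\le1-u_n\le3(\log K)^{-2}.
\]

Let $w_1,\dots,w_n$ be a uniformly random orthonormal frame, independent of the patterns. Slab $k$ is the set $\{|w_k\cdot x|<\theta_k\}$, where $\theta_k$ is chosen to give it gaussian measure $p_k$. Under the law $\Q_k$, the labels are independent given the patterns and the frame. A pattern in one of the first $k$ slabs has label $+1$. Any other pattern has label $-1$ with probability $u_k$. Thus $\Q_0$ is the original law.

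\begin{lem}\label{l:hybrid}
Let $\cL\in[0,M]$ be a function of the patterns and labels that changes by at most one when a label is changed. Then for $1\le k\le n$,
\[
|\E_{\Q_k}\cL-\E_{\Q_{k-1}}\cL|\le CK^{-\eps/4}M^{1/2}+Me^{-d}.
\]
\end{lem}

\begin{proof}
Condition on $w_1,\dots,w_{k-1}$. Then $w=w_k$ is uniform on the unit sphere of a subspace of dimension $m=d-k+1$. Write $p=p_k$ and $e_a(w)=\I\{|w\cdot x_a|<\theta_k\}$. Given $w$, the likelihood ratio of $\Q_k$ with respect to $\Q_{k-1}$ is
\[
\Lambda_w=\prod_{a\le M}\big(1+A_a(e_a(w)-p)\big).
\]
Here $A_a=0$ if $x_a$ lies in an earlier slab. Otherwise $A_a=-1/(1-p)$ if $y_a=-1$, and $A_a=u_k/(1-u_{k-1})$ if $y_a=+1$. In all cases $|A_a|\le(\log K)^3$. Under $\Q_{k-1}$, the variable $A_a$ is independent of the projection of $x_a$ onto the subspace.

\smallskip\emph{Truncation.}
A pattern avoids the first $k$ slabs with probability $u_0/u_k$. So the conditional entropy of its label, given its membership in these slabs, is $\Psi(u_k)$. Under $\Q_k$, each of the $M$ independent terms of $\log\Lambda_w$ therefore has mean $\Psi(u_{k-1})-\Psi(u_k)=(\log2)/\bar n$. Each term is bounded by $C\log\log K$, and by $2p(\log K)^3$ when $e_a(w)=0$. Its variance is thus at most $C(\log\log K)^2/K$.

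Put $H=(1-2\eps)d\log K$. By \eqref{e:rate} and Bernstein's inequality, $\Q_k(\log\Lambda_w>H)\le e^{-d}$. Define
\[
Z=\E_w\Lambda_w,\qquad\tilde Z=\E_w\big[\Lambda_w\I\{\log\Lambda_w\le H\}\big].
\]
Then $0\le\tilde Z\le Z$ and $\E_{\Q_{k-1}}(Z-\tilde Z)\le e^{-d}$.

\smallskip\emph{Second moment.}
For two directions $w,w'$ let $s=(1-(w\cdot w')^2)^{1/2}$. Given $w\cdot x$, the variable $w'\cdot x$ is gaussian with standard deviation $s$, so it lies in $(-\theta_k,\theta_k)$ with probability at most $p/s$. Hence
\[
\E_{\Q_{k-1}}\Lambda_w\Lambda_{w'}\le\exp\big\{Mp^2(\log K)^6(1/s-1)\big\}.
\]
We have $1/s-1\le s^{-1}\log(1/s)$. So if $s\ge K^{\eps-1}$, the right side is at most $s^{-\beta d}$ with $\beta=K^{-\eps/2}$.

For independent uniform $w,w'$, the variable $s^2$ has law ${\rm Beta}((m-1)/2,1/2)$. This gives $\E s^{-d/2}\le C$ and $\E s^{-(m-2)}\le Cd^{1/2}$. By Jensen's inequality, the pairs with $s\ge K^{\eps-1}$ contribute at most $C^{2\beta}\le1+C\beta$ to $\E_{\Q_{k-1}}\tilde Z^2$. Because of the truncation, the remaining pairs contribute at most
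\[
e^H\,\P(s<K^{\eps-1})\le Cd^{1/2}e^HK^{-(1-\eps)(m-2)}\le e^{-d}.
\]
It follows that $\E_{\Q_{k-1}}(\tilde Z-1)^2\le CK^{-\eps/2}$.

\smallskip\emph{Comparison.}
Let $\bar\cL$ be $\cL$ minus its $\Q_{k-1}$-conditional mean given the patterns and $w_1,\dots,w_{k-1}$. The Efron--Stein inequality gives $\E_{\Q_{k-1}}\bar\cL^2\le M$. The conditioning variables have the same distribution under both laws, so
\[
\E_{\Q_k}\cL-\E_{\Q_{k-1}}\cL=\E_{\Q_{k-1}}\big[(\tilde Z-1)\bar\cL\big]+\E_{\Q_{k-1}}\big[(Z-\tilde Z)\bar\cL\big].
\]
We bound the first term by Cauchy--Schwarz, and the second using $|\bar\cL|\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:approx} for $L=1$]
Let $\cL$ be the least number of errors made by a union of $n$ slabs. The planted slabs show that $\E_{\Q_n}\cL\le M(1-u_n)$. Summing the bound of Lemma~\ref{l:hybrid} over $k\le n$, and using $K\le M^{1/2}$, we obtain
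\[
\E_{\Q_0}\cL\le\frac{3M}{(\log K)^2}+CMK^{-\eps/4}=o(Kd).\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Parts (b) and (c) follow from Propositions~\ref{p:count} and~\ref{p:circle} and Theorem~\ref{t:stab}. It remains to prove (a).

By Theorem~\ref{t:approx} and Markov's inequality, with high probability some network makes only $o(Kd)$ errors. This network leaves unused $\eps r$ embedding dimensions, $\eps K$ units of the first hidden layer, and two units of each later layer. Split its errors into $o(K)$ groups, each consisting of at most $d$ patterns with a common label.

Almost surely any $d+1$ patterns are affinely independent. So each group lies on a hyperplane that contains no other pattern. A sufficiently narrow bump \eqref{e:hat} along this hyperplane is positive on the group and vanishes on all other patterns. It uses three units and one embedding dimension, and the reserve is large enough for all the groups.

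Let $b(x)$ be the sum of these bumps, each multiplied by the label of its group. Carry $b$ through the later layers with two units each, using $b=b_+-(-b)_+$. Finally add a large multiple of $b$ to the output before taking the sign. This corrects every error and leaves the other patterns unchanged.
\end{proof}

\begin{thebibliography}{BHLM19}\raggedright\small
\bibitem[ACO08]{ACO08} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. \emph{FOCS}, 2008.
\bibitem[Bau88]{Bau88} E. B. Baum. On the capabilities of multilayer perceptrons. \emph{J. Complexity} 4, 1988.
\bibitem[BELM20]{BELM20} S. Bubeck, R. Eldan, Y. T. Lee and D. Mikulincer. Network size and weights size for memorization with two-layers neural networks. arXiv:2006.02855.
\bibitem[BHLM19]{BHLM19} P. L. Bartlett, N. Harvey, C. Liaw and A. Mehrabian. Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. \emph{J. Mach. Learn. Res.} 20, 2019.
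\bibitem[BMZ19]{BMZ19} C. Baldassi, E. M. Malatesta and R. Zecchina. Properties of the geometry of solutions and capacity of multilayer neural networks with rectified linear unit activations. \emph{Phys. Rev. Lett.} 123, 2019.
\bibitem[BNSX22]{BNSX22} E. Bolthausen, S. Nakajima, N. Sun and C. Xu. Gardner formula for Ising perceptron models at small densities. \emph{COLT}, 2022.
\bibitem[Cov65]{Cov65} T. M. Cover. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. \emph{IEEE Trans. Electron. Comput.} 14, 1965.
\bibitem[DS19]{DS19} J. Ding and N. Sun. Capacity lower bound for the Ising perceptron. \emph{STOC}, 2019.
\bibitem[Eld13]{Eld13} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.
\bibitem[Fri90]{Fri90} A. M. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81, 1990.
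\bibitem[Gar88]{Gar88} E. Gardner. The space of interactions in neural network models. \emph{J. Phys. A} 21, 1988.
\bibitem[GJ95]{GJ95} P. W. Goldberg and M. R. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Mach. Learn.} 18, 1995.
\bibitem[Hua24]{Hua24} B. Huang. Capacity threshold for the Ising perceptron. \emph{FOCS}, 2024.
\bibitem[Jan97]{Jan97} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem[Kan11]{Kan11} D. M. Kane. The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. \emph{Comput. Complexity} 20, 2011.
\bibitem[MD89]{MD89} G. J. Mitchison and R. M. Durbin. Bounds on the learning capacity of some multi-layer networks. \emph{Biol. Cybern.} 60, 1989.
\bibitem[MZ95]{MZ95} R. Monasson and R. Zecchina. Weight space structure and internal representations: a direct approach to learning and generalization in multilayer neural networks. \emph{Phys. Rev. Lett.} 75, 1995.
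\bibitem[NO24]{NO24} S. Nishiyama and M. Ohzeki. Solution space and storage capacity of fully connected two-layer neural networks with generic activation functions. arXiv:2404.13404.
\bibitem[OAI26]{OAI26} OpenAI. The free energy of the Ising random perceptron; The free energy of the spherical random perceptron. Preprints, September 2026.
\bibitem[Per04]{Per04} Y. Peres. Noise stability of weighted majority. arXiv:math/0412377.
\bibitem[Shm26]{Shm26} Y. Shmalo. The storage capacity of the Ising perceptron: verification of the outstanding numerical conditions. arXiv:2607.11010.
\bibitem[ST03]{ST03} M. Shcherbina and B. Tirozzi. Rigorous solution of the Gardner problem. \emph{Comm. Math. Phys.} 234, 2003.
\bibitem[Sto23]{Sto23} M. Stojnic. Capacity of the treelike sign perceptrons neural networks with one hidden layer -- RDT based upper bounds. arXiv:2312.08244.
\bibitem[Tel16]{Tel16} M. Telgarsky. Benefits of depth in neural networks. \emph{COLT}, 2016.
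\bibitem[VC71]{VC71} V. N. Vapnik and A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 1971.
\bibitem[Ver20]{Ver20} R. Vershynin. Memory capacity of neural networks with threshold and ReLU activations. arXiv:2001.06938.
\bibitem[VYS22]{VYS22} G. Vardi, G. Yehudai and O. Shamir. On the optimal memorization power of ReLU neural networks. \emph{ICLR}, 2022.
\bibitem[XKO97]{XKO97} Y. Xiong, C. Kwon and J.-H. Oh. The storage capacity of a fully-connected committee machine. \emph{NIPS}, 1997.
\bibitem[ZP21]{ZP21} J. A. Zavatone-Veth and C. Pehlevan. Activation function dependence of the storage capacity of treelike neural networks. \emph{Phys. Rev. E} 103, 2021.
\end{thebibliography}

\end{document}
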